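\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\sd}{{\mathscr D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[$\dbar$ on products and the Hartogs triangle]{A short proof of $L^p$
estimates for $\dbar$ on product domains and the Hartogs triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chen--McNeal operator is shown to solve $\dbar$, with $L^p$ estimates, by
one computation on a test function. Neither the data nor the domain is
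approximated, so the proof applies to any product of two bounded planar open
sets and to $1\le p\le\infty$. The estimates of Chen and McNeal on the Hartogs
triangle follow. A variant of the computation gives unweighted $L^p$ estimates
on the triangle for $1\le p<\infty$, including the endpoint $p=1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $D=D_1\times D_2$ be a product of bounded open subsets of $\C$, and let
$f=f_1d\bar z_1+f_2d\bar z_2$ be a $\dbar$-closed form on $D$. Closedness means
that the distributions $\partial f_2/\partial\bar z_1$ and
$\partial f_1/\partial\bar z_2$ agree; their common value is denoted $\sd f$.
The problem considered here is to solve $\dbar u=f$ with control of $u$ in
$L^p(D)$.

Integral formulas for this problem go back to Nijenhuis and Woolf \cite{NW}
and Henkin \cite{Henkin}. Chen and McNeal \cite{CM1} obtained $L^p$ estimates
for the operator
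\begin{equation}\label{E:T}
Tf=C_1f_1+C_2f_2-C_1C_2\sd f,
\end{equation}
where $C_j$ is the solid Cauchy transform in the $j$th variable. The purpose of
this paper is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{I:main}
Let $D_1,D_2\subset\C$ be bounded open sets and $1\le p\le\infty$. If $f$ is
weakly $\dbar$-closed on $D$ and $f_1,f_2,\sd f\in L^p(D)$, then
$\dbar(Tf)=f$ weakly and
\[
\|Tf\|_{p}\le C\left(\|f_1\|_p+\|f_2\|_p+\|\sd f\|_p\right),
\]
where $C$ depends only on the diameters of $D_1$ and $D_2$.
\end{theorem}

This is proved as Theorem \ref{T:product} below. In \cite{CM1} the result is
stated for $p<\infty$, on products of $C^1$ bounded domains (Theorem 3.4) and
on the product $\D\times\D^*$ of the disc and the punctured disc
(Corollary 3.5).

The inequality is elementary; the work lies in showing that $\dbar(Tf)=f$.
Earlier proofs establish this first for smooth data. In \cite{CM1} that step
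uses the Cauchy--Fantappi\'e construction of Range and Siu and Stokes' theorem.
In \cite{CM2}, which treats $n$ factors and $p=\infty$, it uses H\"ormander's
existence theorem, interior regularity, and the iterated Cauchy--Pompeiu
formula. The shortest treatment, and the closest to the present one, is due to
Fassina and Pan \cite[\S3]{FP}. They differentiate \eqref{E:T} directly, for
$C^{1,\alpha}$ data on $C^{1,\alpha}$ bounded factors, using the H\"older
regularity of the Cauchy transform. To pass from any of these results to $L^p$
data, one mollifies $f$, exhausts the factors by smooth domains, and takes two
successive limits, as in \cite{CM1,CM2}.

The proof below uses the cancellation found in \cite{FP}, but moves the Cauchy
transforms onto a test function before differentiating. Transposition is of
course a standard device. Its effect here is that the smooth case, the
regularity theory, the mollification and the exhaustion all disappear. The only
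fact needed from complex analysis is that $1/(\pi z)$ is a fundamental solution
of $\partial/\partial\bar z$. Since the boundary never enters, $\D\times\D^*$
is not a separate case. The main estimate of \cite{CM1} on the Hartogs triangle
\[
\h=\{z\in\C^2:|z_1|<|z_2|<1\}
\]
then follows by a change of variables, see Theorem \ref{T:Hartogs}. Sections
\ref{S:Cauchy}--\ref{S:Hartogs} contain the complete proofs of these results.

Section \ref{S:unweighted} is a supplement, not needed for the above. For
operators other than $T$, estimates without $\sd f$ are now known on products
with sufficiently regular factors; see \cite{Yuan,Li,YZ}. On $\h$, estimates
involving neither weights nor derivatives were proved by Zhang \cite{Zhang} for
$4\le p<\infty$ and by Khanh and Nguyen \cite{KN} for $1<p<\infty$. The test
function computation gives a short proof of these estimates that also reaches
$p=1$, see Theorem \ref{T:unweighted}. This endpoint appears to be new.

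\section{The Cauchy transforms}\label{S:Cauchy}

Let $d_j$ be the diameter of $D_j$ and write $\dbar_j=\partial/\partial\bar
z_j$. The norm in $L^p(D)$ is $\|\cdot\|_p$, and $\la g,h\ra=\int_Dgh\,dV$,
without conjugation. Functions on $D$ are extended by $0$ when they appear in
an integrand. Define
\[
C_1g(z)=\frac1\pi\int_{D_1}\frac{g(\zeta,z_2)}{z_1-\zeta}\,dA(\zeta),
\qquad
C_2g(z)=\frac1\pi\int_{D_2}\frac{g(z_1,\zeta)}{z_2-\zeta}\,dA(\zeta).
\]
Since $d\bar\zeta\wedge d\zeta=2i\,dA$, the operator \eqref{E:T} is exactly the
one in \cite[Proposition 0.1]{CM1}. The following facts are classical.

\begin{lemma}\label{L:Cauchy}
Let $j,k\in\{1,2\}$.
\begin{enumerate}
\item[(a)] $\|C_jg\|_p\le 2d_j\|g\|_p$ for $1\le p\le\infty$.
\item[(b)] If $g\in L^1(D)$ and $h\in L^\infty(D)$, then $C_1C_2g=C_2C_1g$ and
$\la C_jg,h\ra=-\la g,C_jh\ra$.
\item[(c)] If $\varphi\in C_c^\infty(D)$, then $C_j\varphi\in C^\infty(\C^2)$,
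$\dbar_kC_j\varphi=C_j\dbar_k\varphi$, and $C_j\dbar_j\varphi=\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $D$, the function $C_jg$ is the convolution of $g$, in the $j$th variable,
with $1/(\pi t)$ restricted to $|t|\le d_j$. This kernel has $L^1$ norm $2d_j$,
so Minkowski's inequality gives (a). The same bound holds for the modulus of
the kernel. Hence Fubini's theorem applies and gives (b); the sign appears
because the kernel is odd. For (c), differentiate the convolution of $\varphi$
with $1/(\pi t)$ under the integral sign. The last identity is the
Cauchy--Pompeiu formula for a compactly supported function on $\C$
\cite[Theorem 1.2.1]{Hormander}.
\end{proof}

\section{The solution operator on product domains}\label{S:product}

\begin{theorem}\label{T:product}
Let $D_1,D_2\subset\C$ be bounded open sets and $1\le p\le\infty$. Suppose $f$
is weakly $\dbar$-closed on $D$ and $f_1,f_2,\sd f\in L^p(D)$.

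Then $\dbar(Tf)=f$ weakly on $D$, and
\[
\|Tf\|_p\le 2d_1\|f_1\|_p+2d_2\|f_2\|_p+4d_1d_2\|\sd f\|_p.
\]
\end{theorem}

\begin{proof}
The estimate is Lemma \ref{L:Cauchy}(a), applied to each term of \eqref{E:T}.

Since $D$ is bounded, $f_1,f_2,\sd f\in L^1(D)$. Fix $\varphi\in C_c^\infty(D)$
and set $\psi=C_2\varphi$. By Lemma \ref{L:Cauchy}(b) and then (c),
\begin{align*}
-\la Tf,\dbar_1\varphi\ra
&=\la f_1,C_1\dbar_1\varphi\ra+\la f_2,C_2\dbar_1\varphi\ra
  +\la\sd f,C_2C_1\dbar_1\varphi\ra\\
&=\la f_1,\varphi\ra+\la f_2,\dbar_1\psi\ra+\la\sd f,\psi\ra.
\end{align*}
The sum of the last two terms is the integral over $D_2$ of the $L^1$ function
\[
F(z_2)=\int_{D_1}\left(f_2\,\dbar_1\psi+\psi\,\sd f\right)dA(z_1).
\]
Like $\varphi$, the function $\psi$ vanishes for $z_1$ outside a compact subset
of $D_1$. So $\chi(z_2)\psi$ is a test function on $D$ for every
$\chi\in C_c^\infty(D_2)$, and the relation $\dbar_1f_2=\sd f$ gives
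\[
\int_{D_2}\chi F\,dA=\la f_2,\dbar_1(\chi\psi)\ra+\la\sd f,\chi\psi\ra=0.
\]
Thus $F=0$ almost everywhere, and $\dbar_1Tf=f_1$. Since $C_1C_2=C_2C_1$ and
$\sd f=\dbar_2f_1$, exchanging the indices gives $\dbar_2Tf=f_2$.
\end{proof}

\begin{remark}
The classical solvability in \cite[Proposition 0.1]{CM1} is a consequence.
Suppose $f_1,f_2\in C^1(\overline D)$. Each $C_j$ preserves $C(\overline D)$,
because $z\mapsto1/(z-\cdot)$ is continuous from $\C$ to $L^1(D_j)$; so $Tf$ is
continuous. Its Laplacian $4\sum_j\partial f_j/\partial z_j$ is bounded, hence
$Tf\in C^1(D)$ and $\dbar(Tf)=f$ holds pointwise.
\end{remark}

\begin{remark}
The proof is the same for $n$ factors. For $\emptyset\ne
I\subset\{1,\dots,n\}$ put $C_I=\prod_{i\in I}C_i$ and
$f_I=\big(\prod_{i\in I\setminus\{l\}}\dbar_i\big)f_l$, for any $l\in I$. The
operator of \cite{CM2,FP} is $Tf=\sum_I(-1)^{|I|-1}C_If_I$. If every $f_I$ is
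integrable, then
\[
-\la Tf,\dbar_j\varphi\ra=\la f_j,\varphi\ra+\sum_{I\ne\emptyset,\ j\notin I}
\Big(\la f_I,\dbar_jC_I\varphi\ra+\la f_{I\cup\{j\}},C_I\varphi\ra\Big).
\]
Each summand vanishes as above, with $\chi$ now a function of the variables
other than $z_j$.
\end{remark}

\section{The Hartogs triangle}\label{S:Hartogs}

\subsection{Change of variables}

As in \cite{CM1}, use the biholomorphism $\phi(z)=(z_1/z_2,z_2)$ from $\h$ onto
$D=\D\times\D^*$. For a function $g$ on $\h$ write
$\tilde g(w)=g(w_1w_2,w_2)$. Since $dV(z)=|w_2|^2dV(w)$,
\begin{equation}\label{E:norms}
\|g\|^p_{L^p_a(\h)}:=\int_\h|g|^p|z_2|^a\,dV
=\int_D|\tilde g|^p|w_2|^{a+2}\,dV.
\end{equation}
A form $\alpha=\alpha_1d\bar z_1+\alpha_2d\bar z_2$ on $\h$ pulls back under
$\phi^{-1}$ to
\begin{equation}\label{E:pullback}
f=\bar w_2\tilde\alpha_1\,d\bar w_1
+(\bar w_1\tilde\alpha_1+\tilde\alpha_2)\,d\bar w_2.
\end{equation}
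The chain rule holds for distributions under a diffeomorphism. So if $\alpha$
is weakly $\dbar$-closed then so is $f$, and $\dbar u=f$ implies
$\dbar(u\circ\phi)=\alpha$.

\subsection{The $L^p$ estimate}

The next result contains \cite[Theorem 6.3]{CM1}.

\begin{theorem}\label{T:Hartogs}
Let $1\le p<\infty$ and let $\alpha$ be weakly $\dbar$-closed on $\h$. Suppose
$\alpha_j\in L^p_{-2}(\h)$ and $\beta_j:=\partial\alpha_1/\partial\bar z_j\in
L^p_{-1}(\h)$ for $j=1,2$.

Then $v=(Tf)\circ\phi$, with $f$ given by \eqref{E:pullback}, solves
$\dbar v=\alpha$ weakly, and
\[
\|v\|_{L^p(\h)}\le\|v\|_{L^p_{-2}(\h)}\le24\sum_{j=1}^2
\left(\|\alpha_j\|_{L^p_{-2}(\h)}+\|\beta_j\|_{L^p_{-1}(\h)}\right).
\]
\end{theorem}

\begin{proof}
The chain rule gives $\sd f=\partial f_1/\partial\bar w_2
=\tilde\alpha_1+\bar w_2(\bar w_1\tilde\beta_1+\tilde\beta_2)$. By
\eqref{E:norms} and the inequality $|w_2|^p\le|w_2|$,
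\[
\|\tilde\alpha_j\|_p=\|\alpha_j\|_{L^p_{-2}(\h)},\qquad
\|w_2\tilde\beta_j\|_p\le\|\beta_j\|_{L^p_{-1}(\h)},\qquad
\|Tf\|_p=\|v\|_{L^p_{-2}(\h)}.
\]
Thus each of $\|f_1\|_p$, $\|f_2\|_p$, $\|\sd f\|_p$ is at most the sum in the
statement. Apply Theorem \ref{T:product} with $d_1=d_2=2$.
\end{proof}

\section{Unweighted data on the Hartogs triangle}\label{S:unweighted}

The weights and derivatives in Theorem \ref{T:Hartogs} can be dropped if $T$ is
replaced by another operator. The shape of this operator comes from
\cite{NW,YZ,KN}, and the multiplication by a power of $w_2$ used below also
appears in \cite{KN}. To reach $p=1$, the Bergman projection used in \cite{KN}
is replaced by a weighted one.

\subsection{A second solution operator}

For $z\in\D$ and $\zeta\in\overline\D$, set
\[
q=\frac{1-|\zeta|^2}{1-z\bar\zeta},\qquad
S(z,\zeta)=\frac{q^2}{\pi(z-\zeta)},\qquad
P(z,\zeta)=\frac{2(1-|\zeta|^2)}{\pi(1-z\bar\zeta)^3}.
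\]
These are the one-variable weighted kernels of \cite{Charpentier,BA}. Since
$q=1+(z-\zeta)\bar\zeta/(1-z\bar\zeta)$,
\begin{equation}\label{E:M}
S=\frac1{\pi(z-\zeta)}+M,\qquad
M=\frac{\bar\zeta(1+q)}{\pi(1-z\bar\zeta)},\qquad
\frac{\partial M}{\partial\bar\zeta}=P.
\end{equation}
Both $M$ and $P$ are smooth on $\D\times\overline\D$ and holomorphic in $z$.

Let $D=\D\times\D^*$. Denote by $S_1,P_1$ the integral operators with kernels
$S,P$ acting in the first variable, and by $S_1',P_1'$ their transposes. Since
$|q|\le2$, the proof of Lemma \ref{L:Cauchy}(a) shows $S_1$ is bounded on
$L^p(D)$. A theorem of Forelli and Rudin \cite{FR} states that, for $\sigma>-1$
and $1\le p<\infty$, the kernel
$(1-|\zeta|^2)^\sigma(1-z\bar\zeta)^{-2-\sigma}$ defines a bounded operator on
$L^p(\D)$ if and only if $(1+\sigma)p>1$. Taking $\sigma=1$ shows $P_1$ is
bounded on $L^p(D)$ for $1\le p<\infty$.

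\begin{proposition}\label{P:U}
If $g=g_1d\bar w_1+g_2d\bar w_2$ is weakly $\dbar$-closed on $D$ and
$g_1,g_2\in L^1(D)$, then $Ug=S_1g_1+P_1C_2g_2$ solves $\dbar(Ug)=g$ weakly.
\end{proposition}

\begin{proof}
For $\varphi\in C_c^\infty(D)$, Fubini's theorem gives
\[
-\la Ug,\dbar_j\varphi\ra
=-\la g_1,S_1'\dbar_j\varphi\ra+\la g_2,P_1'C_2\dbar_j\varphi\ra.
\]
Let $j=1$. Since $M$ and $P$ are holomorphic in $z$, integration by parts and
Lemma \ref{L:Cauchy}(c) give $S_1'\dbar_1\varphi=-C_1\dbar_1\varphi=-\varphi$
and $P_1'C_2\dbar_1\varphi=P_1'\dbar_1C_2\varphi=0$. Thus $\dbar_1Ug=g_1$.

Let $j=2$ and set $\psi=S_1'\varphi$. By \eqref{E:M} and Lemma
\ref{L:Cauchy}(c), $\psi$ is smooth on $\overline\D\times\C$ and
$\dbar_1\psi=-\varphi+P_1'\varphi$. Since $C_2\dbar_2\varphi=\varphi$,
\[
-\la Ug,\dbar_2\varphi\ra
=\la g_2,\varphi\ra+\la g_2,\dbar_1\psi\ra-\la g_1,\dbar_2\psi\ra.
\]
It remains to see that the last two terms cancel. The function $\psi$ vanishes
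for $w_2$ outside a compact subset of $\D^*$. It also vanishes for $|w_1|=1$,
as $q=0$ when $|\zeta|=1$; hence $|\psi|\le C(1-|w_1|)$. Choose
$\chi_n\in C_c^\infty(\D)$ with $0\le\chi_n\le1$, $|\nabla\chi_n|\le Cn$, and
$\chi_n(w_1)=1$ for $|w_1|\le1-1/n$. Closedness of $g$ gives
\[
\la g_2,\dbar_1(\chi_n\psi)\ra=\la g_1,\dbar_2(\chi_n\psi)\ra.
\]
The first derivatives of $\chi_n\psi$ are uniformly bounded and converge
pointwise on $D$ to those of $\psi$. Dominated convergence completes the proof.
\end{proof}

\subsection{The estimate on $\h$}

\begin{theorem}\label{T:unweighted}
Let $1\le p<\infty$. If $\alpha$ is weakly $\dbar$-closed on $\h$ and
$\alpha_1,\alpha_2\in L^p(\h)$, there is a weak solution of $\dbar v=\alpha$,
depending linearly on $\alpha$, with
\[
\|v\|_{L^p(\h)}\le C_p\left(\|\alpha_1\|_{L^p(\h)}+\|\alpha_2\|_{L^p(\h)}\right).
\]
\end{theorem}

\begin{proof}
Let $k=2,1,0$ according as $p<2$, $p=2$, $p>2$, and set $s=2/p-k$. In these
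three cases $-1<s\le0$, $s=0$, and $0<s<1$, respectively. Let $p'$ be the
exponent conjugate to $p$.

First, $|w_2|^sC_2|w_2|^{-s}$ is bounded on $L^p(D)$. For $p=2$ this is Lemma
\ref{L:Cauchy}(a). Otherwise the triangle inequality gives, for $z,\zeta\in\D^*$,
\[
\frac{|z/\zeta|^s}{|z-\zeta|}\le\frac1{|z-\zeta|}+
\begin{cases}
1/|\zeta| & \text{if } p>2,\\
1/|z| & \text{if } p<2.
\end{cases}
\]
The first term is handled as in Lemma \ref{L:Cauchy}(a). The second is handled
by H\"older's inequality, since $1/|\zeta|\in L^{p'}(\D)$ if $p>2$ and
$1/|z|\in L^p(\D)$ if $p<2$.

Now put $g=w_2^kf$, with $f$ given by \eqref{E:pullback}. This form is weakly
$\dbar$-closed on $D$, and \eqref{E:norms} gives
\[
\big\||w_2|^sg_j\big\|_p=\big\||w_2|^{2/p}f_j\big\|_p
\le\|\alpha_1\|_{L^p(\h)}+\|\alpha_2\|_{L^p(\h)}.
\]
Since $|w_2|^{-s}\in L^{p'}(D)$, it follows that $g_j\in L^1(D)$. By
Proposition \ref{P:U}, $v=(w_2^{-k}Ug)\circ\phi$ solves $\dbar v=\alpha$.
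Finally, multiplication by $|w_2|^s$ commutes with $S_1$ and $P_1$, so
\[
\|v\|_{L^p(\h)}=\big\||w_2|^sUg\big\|_p
\le C_p\sum_{j=1}^2\big\||w_2|^sg_j\big\|_p.\qedhere
\]
\end{proof}

\end{document}
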